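\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\parskip 9pt
\parindent 0pt

\begin{center}
{\large\bf Probabilistic Representations of Tempered Solutions\\
of the Forward Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

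{\bf Abstract:} Let $L$ be the generator of a possibly degenerate diffusion on
$\R^d$ whose coefficients $\sigma,b$ have polynomially bounded derivatives, with
$|\partial b|=O(\log|x|)$ and $|\partial\sigma|^2=o(\log|x|)$. We show that for every
tempered distribution $\psi$ the problem
$$\partial_t\psi_t=L^*\psi_t,\qquad \psi_0=\psi,$$
has exactly one tempered solution, namely $\psi_t=\E Y_t(\psi)$, where $Y_t$ is the
transpose of composition with the stochastic flow. Neither growth rate can be
increased. For a class of coefficients containing all those with bounded derivatives,
we also prove the monotonicity inequality in the Hermite--Sobolev space $S_p$ for every
real $p$. The representation then holds in each $S_p$ with no loss of index.

\section{Introduction}

This paper grows out of a theorem of Rajeev and Thangavelu \cite{RT2}, who carried
their distributional treatment of the heat equation \cite{RT1} over to diffusions.
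Let $X(t,x)$ be the flow on $\R^d$ of the It\^o equation
\begin{equation}\label{sde}
dX_t=\sum_{k=1}^r\sigma_k(X_t)\,dB^k_t+b(X_t)\,dt,\qquad X_0=x .
\end{equation}
Put $a^{il}=\sum_k\sigma_k^i\sigma_k^l$ and
$$L=\frac12\sum_{i,l}a^{il}\partial_i\partial_l+b\cdot\nabla,\qquad
A_k=\sigma_k\cdot\nabla ,$$
and let $L^*,A_k^*$ be the formal adjoints. Let $Y_t$ be the transpose of the map
$\phi\mapsto\phi(X(t,\cdot))$. Suppose that $\sigma,b$ are smooth with bounded
derivatives and that $\psi$ is a distribution with compact support. It is proved in
\cite{RT2} that $Y_t(\psi)$ solves
\begin{equation}\label{spde}
dZ_t=L^*Z_t\,dt+\sum_kA_k^*Z_t\,dB_t^k,\qquad Z_0=\psi,
\end{equation}
and that $\psi_t=\E Y_t(\psi)$ solves the forward equation
\begin{equation}\label{fwd}
\partial_t\psi_t=L^*\psi_t,\qquad\psi_0=\psi
\end{equation}
(Theorems 3.3 and 4.3 there). The solution is placed in the Hermite--Sobolev space
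$S_{-p}$ for $p>\frac{5d}4+\frac12\,{\rm order}(\psi)$. Uniqueness is obtained
only on the assumption that the monotonicity inequality
\begin{equation}\label{mon}
2\la\phi,L^*\phi\ra_p+\sum_k\|A_k^*\phi\|_p^2\le C\|\phi\|_p^2
\end{equation}
holds for a suitable negative index.

Our main result removes both the support condition and the assumption (\ref{mon}), and
allows coefficients that are not Lipschitz. Write $\la x\ra=(1+|x|^2)^{1/2}$ and
$\ell(x)=1+\log\la x\ra$. Call a smooth function {\em slowly increasing} if it and each
of its derivatives grow at most polynomially. We assume that
\begin{equation}\tag{H1}
\sigma,b\ \mbox{are slowly increasing},\qquad |\partial b|=O(\ell),\qquad
|\partial\sigma|^2=o(\ell)\quad\mbox{as }|x|\to\infty .
\end{equation}
Then for every $\psi\in\cS'$ the function $\E Y_t(\psi)$ is the only $\cS'$-valued
solution of (\ref{fwd}) (Theorem \ref{main}). Likewise $Y_t(\psi)$ is the only
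$\cS'$-valued solution of (\ref{spde}), with no moment condition on competing solutions
(Theorems \ref{exist} and \ref{unique}). The two rates in (H1) are optimal. The forward
equation can fail to have any tempered solution if the bound on $\partial b$ is
multiplied by any function increasing to infinity, or if $o(\ell)$ is replaced by
$O(\ell)$ in the bound on $\partial\sigma$ (Theorem \ref{sharp}).

Our second result concerns the index. Suppose that
\begin{equation}\tag{H2}
|\partial^\alpha\sigma(x)|+|\partial^\alpha b(x)|\le C_\alpha\la x\ra^{|\alpha|-1}
\qquad\mbox{for all }|\alpha|\ge1 .
\end{equation}
This implies (H1), and it includes all the coefficients considered in \cite{RT2}. We
prove (\ref{mon}), together with the corresponding lower bound, for every real $p$ and
in every dimension (Theorem \ref{monthm}). It follows that $Y_t(\psi)$ and $\psi_t$
remain in any space $S_p$ that contains $\psi$ (Theorem \ref{noloss}). For $d=1$,
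(H2) is also necessary for the estimates of Theorem \ref{monthm}.

The inequality (\ref{mon}) has been studied by several authors. It was proved for
constant coefficients by Gawarecki, Mandrekar and Rajeev \cite{GMR}, and for constant
$\sigma$ and affine $b$ by Bhar and Rajeev \cite{BR}. Bhar, Bhaskaran and Sarkar
\cite{BBS} treated variable coefficients at $p=0$ and deduced uniqueness for
(\ref{spde}) when $\psi$ is smooth. Versions in equivalent norms at non-negative
integer indices are given in \cite{BBN}; see also \cite[Theorem 2.4]{BBS2}. The closest
work is that of Bhar and Nath \cite{BN}, which is written for $d=1$. They obtain all
real $p$ for affine $\sigma,b$, and $p=0,1,2,\dots$ for smooth coefficients with bounded
derivatives. Fractional indices for such coefficients are left open there. Negative
indices, which are the ones required in \cite{RT2}, are not covered either.

Other approaches are related to ours. The action of a stochastic flow on distributions,
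and its use for stochastic partial differential equations, were developed by Kunita
\cite{K2,K3}. Degenerate equations have a Sobolev space theory, for which see \cite{GGK}
(bounded coefficients) and \cite{GK} (unbounded coefficients and weighted spaces). The
existence of a global flow under logarithmic bounds on $\partial b$ and
$|\partial\sigma|^2$ is due to Li \cite{Li} and to Fang, Imkeller and Zhang
\cite{FIZ}. We need more than existence, namely that the flow preserves $\cS$ with
integrable bounds. Theorem \ref{sharp} shows that a global flow alone does not make
(\ref{fwd}) solvable in $\cS'$.

In Section 2 we bound the flow, uniformly in space, from above and from below.
Section 3 constructs $Y_t$ on $\cS'$ and treats (\ref{spde}). Section 4, which can be
read independently of Section 2, proves the monotonicity inequality. Section 5 contains
the representation theorems and the examples showing that (H1) is sharp.

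\section{Stochastic Flows}

Let $B$ be an $r$-dimensional $(\cF_t)$-Brownian motion on a space
$(\Omega,\cF,(\cF_t),\Prob)$ satisfying the usual conditions. In this section and the
next we assume (H1). Integrating along rays from the origin, we find constants such
that, for all $\epsilon>0$ and all $\alpha$,
\begin{equation}\label{const}
|\partial b|+\frac{|b|}{\la x\ra}\le K\ell,\qquad
|\partial\sigma|^2+\frac{|\sigma|^2}{\la x\ra^2}\le\epsilon\ell+K_\epsilon,\qquad
|\partial^\alpha\sigma|+|\partial^\alpha b|\le K_\alpha\la x\ra^{n_\alpha}.
\end{equation}
We write $X(s;t,x)$ for the solution of (\ref{sde}) started from $x$ at time $s$, so that
$X(t,x)=X(0;t,x)$. We put $J=\partial X(t,x)$ and use the Euclidean norm for matrices.

We use the following standard facts for $\sigma,b\in C_c^\infty$ (see
\cite[Sections 4.5--4.7]{K1}). There is a version of the solution such that, almost
surely, all $x$-derivatives are jointly continuous, each $X(s;t,\cdot)$ is a
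diffeomorphism, and
\begin{equation}\label{flow}
X(s;t,\cdot)=X(u;t,X(s;u,\cdot)),\qquad s\le u\le t .
\end{equation}
The derivatives satisfy the equations obtained by differentiating (\ref{sde}). In
particular, with coefficients evaluated at $X(t,x)$,
\begin{equation}\label{J}
\begin{split}
dJ&=\partial b\,J\,dt+\sum_k\partial\sigma_k\,J\,dB^k,\\
dJ^{-1}&=-J^{-1}\Big(\partial b-\sum_k(\partial\sigma_k)^2\Big)dt
-\sum_kJ^{-1}\partial\sigma_k\,dB^k .
\end{split}
\end{equation}

Fix $T>0$. For a continuous process $M$ put $M^*=\sup_{t\le T}|M_t|$. We begin with a
familiar exponential estimate.

\begin{Lemma}\label{exp}
If $M$ is a continuous local martingale with $M_0=0$, and $\lambda>0$, then
$\E e^{\lambda M^*}\le3\,(\E e^{4\lambda^2[M]_T})^{1/2}$.
\end{Lemma}

\pf The process $U=\exp(4\lambda M-8\lambda^2[M])$ is a positive supermartingale with
$U_0=1$. Hence $\Prob(U^*>z)\le1/z$ and $\E (U^*)^{1/2}\le2$. Apply the Cauchy--Schwarz
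inequality to $e^{\lambda M}=U^{1/4}e^{2\lambda^2[M]}$, do the same for $-M$, and add.
\qed

The next proof combines exponential moments, in the spirit of \cite{Li,FIZ}, with the
usual passage from moment bounds to bounds that are uniform in space (compare
\cite{IS}).

\begin{Proposition}\label{apriori}
Let $\sigma,b\in C_c^\infty$ satisfy (\ref{const}). For $T>0$ and $j\ge1$ there are an
integer $\nu\ge1$ and a random variable $\Gamma\ge1$ such that almost surely, for all
$t\le T$ and $x\in\R^d$,
\begin{equation}\label{path}
\sum_{|\alpha|\le j}|\partial^\alpha X(t,x)|+|J^{-1}(t,x)|\le\Gamma\la x\ra^\nu,\qquad
\la x\ra\le\Gamma\la X(t,x)\ra^\nu .
\end{equation}
All moments of $\Gamma$ are finite. The integer $\nu$ and the bounds for these moments
depend on $\sigma,b$ only through the constants in (\ref{const}).
\end{Proposition}

\pf All constants below are independent of $x$, and depend on $\sigma,b$ only through
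(\ref{const}).

{\em Step 1: the position.} Put $\ell_t=\ell(X(t,x))$. For fixed $x$ the variable
$\ell^*$ is bounded, since the coefficients have compact support. Call a continuous local
martingale $M$ with $M_0=0$ {\em small} if $[M]_T\le\epsilon\ell^*+C_\epsilon$ for every
$\epsilon>0$. For such $M$, Lemma \ref{exp} gives
\begin{equation}\label{small0}
\E e^{\lambda M^*}\le C_{\lambda,\eta}\,(\E e^{\eta\ell^*})^{1/2}
\qquad\mbox{for all }\lambda,\eta>0 .
\end{equation}
We have $|\nabla\ell|\le\la x\ra^{-1}$ and $|\partial^2\ell|\le C\la x\ra^{-2}$. So
(\ref{const}) shows that $|L\ell|\le K_1\ell$, and that the martingale part $N$ of
$\ell_t$ is small. The martingale $\tilde N_t=\int_0^te^{K_1s}dN_s$ is small as well.
Put $\kappa=e^{K_1T}$. Gronwall's lemma gives the first of the inequalities
\begin{equation}\label{ell}
\ell^*\le\kappa(\ell(x)+N^*),\qquad \ell_t\ge\kappa^{-1}\ell(x)-\tilde N^* .
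\end{equation}
The second holds because $e^{K_1t}\ell_t$ has non-negative drift, so that
$e^{K_1t}\ell_t\ge\ell(x)+\tilde N_t$.

By (\ref{ell}), and by (\ref{small0}) with $\lambda=\kappa$ and $\eta=1$,
$$\E e^{\ell^*}\le Ce^{\kappa\ell(x)}(\E e^{\ell^*})^{1/2}.$$
Thus $\E e^{\ell^*}\le Ce^{2\kappa\ell(x)}$, and
$\E e^{\ell^*/\kappa}\le C\la x\ra^2$ by Jensen's inequality. Returning to
(\ref{small0}) with $\eta=1/\kappa$, we obtain for every small $M$
\begin{equation}\label{small}
\|e^{\lambda M^*}\|_{L^m}\le C_{\lambda,m}\la x\ra\qquad\mbox{for all }\lambda>0,\ m\ge1 .
\end{equation}
In particular the second inequality in (\ref{ell}) gives, for all $\mu>0$,
\begin{equation}\label{lower}
\Big\|\sup_{t\le T}\la X(t,x)\ra^{-\mu}\Big\|_{L^m}\le C_{\mu,m}\la x\ra^{1-\mu/\kappa}.
\end{equation}

{\em Step 2: the derivatives.} Call a continuous adapted random field $F(t,x)$
{\em moderate} if there is a real $\nu$ such that
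$\|F(\cdot,x)^*\|_{L^m}\le C_m\la x\ra^\nu$ for all $m$. By the inequalities of H\"older
and Burkholder--Davis--Gundy, the moderate fields are closed under sums, products, and
integration against $dt$ and $dB^k$. By (\ref{ell}) and (\ref{small}), $X$ is moderate.
Hence so are the derivatives of $\sigma$ and $b$ evaluated at $X$.

Apply It\^o's formula to $\log|J|$, using (\ref{J}). The drift is at most
$C(|\partial b|+|\partial\sigma|^2)(X)\le K_2\ell_t$. The martingale part $M$ has bracket
at most $C\int_0^T|\partial\sigma(X)|^2dt$, so it is small. Therefore
$$|J|^*\le C\exp\big(K_2T\kappa(\ell(x)+N^*)+M^*\big),$$
and $J$ is moderate by (\ref{small}). The same argument applies to $J^{-1}$.

For $|\alpha|\ge2$ the field $W=\partial^\alpha X$ satisfies $W_0=0$ and
$$dW=(\partial b\,W+f)\,dt+\sum_k(\partial\sigma_kW+g_k)\,dB^k .$$
Here $f$ and $g_k$ are polynomials in the derivatives of $b,\sigma$ at $X$ and in the
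$\partial^\beta X$ with $1\le|\beta|<|\alpha|$. By (\ref{J}),
$$W_t=J_t\Big(\int_0^tJ^{-1}\big(f-\sum_k\partial\sigma_k\,g_k\big)ds
+\sum_k\int_0^tJ^{-1}g_k\,dB^k\Big).$$
By induction every $\partial^\alpha X$ is moderate. So is
$\partial_iJ^{-1}=-J^{-1}(\partial_iJ)J^{-1}$.

{\em Step 3: uniformity in $x$.} Suppose that $F$ and $\partial F$ are moderate with the
same exponent $\nu$. For $m>d$ the embedding $W^{1,m}(\R^d)\subset L^\infty$ gives
$$\E\sup_{t\le T,\,x\in\R^d}\big|\la x\ra^{-\nu-1}F(t,x)\big|^m
\le C\int\la x\ra^{-m}dx<\infty .$$
Taking $F=\partial^\alpha X$ and $F=J^{-1}$ proves the first bound in (\ref{path}). For
the second take $F=\la X\ra^{-\mu}$, so that $|\partial F|\le\mu F|J|$. By (\ref{lower})
and Step 2, $F$ and $\partial F$ are moderate with exponent $-2$ once $\mu$ is large
enough. Then $\sup_{t,x}\la x\ra\la X(t,x)\ra^{-\mu}$ has all moments. \qed

\begin{Theorem}\label{flowthm}
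Under (H1), equation (\ref{sde}) has a global solution with a version such that almost
surely all $x$-derivatives are continuous in $(t,x)$ and every $X(t,\cdot)$ is a
diffeomorphism of $\R^d$. For each $T$ and $j$, (\ref{path}) holds with some $\nu$ and
some $\Gamma$ having all moments. For fixed $s\le u\le t$, (\ref{flow}) holds almost
surely.
\end{Theorem}

\pf Fix $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on the unit ball. Let
$X^{(n)}$ be the flow with coefficients $\zeta(x/n)\sigma$ and $\zeta(x/n)b$. Since
$|\partial^\alpha(\zeta(x/n))|\le C_\alpha\la x\ra^{-|\alpha|}$ uniformly in $n\ge1$, these
coefficients satisfy (\ref{const}) with constants independent of $n$. By Proposition
\ref{apriori}, the probability that
$$\sup_{t\le T,\,|x|\le R}|X^{(n)}(t,x)|<n$$
tends to $1$. On this event, local pathwise uniqueness and continuity give
$X^{(n')}=X^{(n)}$ on $[0,T]\times\{|x|\le R\}$ for all $n'\ge n$. So almost surely the
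sequence $X^{(n)}$ is eventually constant on each compact set. The same holds for any
fixed starting time.

The limit $X$ solves (\ref{sde}) and satisfies (\ref{flow}). Each $X(t,\cdot)$ is
injective with invertible Jacobian. The bounds (\ref{path}) hold with
$\Gamma=\liminf\Gamma^{(n)}$, which has all moments by Fatou's lemma. The second of these
bounds shows that $X(t,\cdot)$ is proper. Its image is therefore both open and closed,
and equals $\R^d$. \qed

\section{The Induced Flow on Tempered Distributions}

Let $H=-\Delta+|x|^2$, with orthonormal Hermite eigenfunctions $h_\alpha$ and eigenvalues
$2|\alpha|+d$. For real $p$, the space $S_p$ is the completion of $\cS$ for the inner
product $\la f,g\ra_p=\la H^pf,H^pg\ra$. Here $\la\cdot,\cdot\ra$ denotes the $L^2$ inner
product and also the duality it induces, under which $S_{-p}$ is the dual of $S_p$. We
have $\cS=\bigcap_pS_p$ and $\cS'=\bigcup_pS_p$, and the embedding $S_p\subset S_q$ is
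compact for $q<p$. The norms $\|\cdot\|_p$ define the same topology on $\cS$ as the
seminorms
$$|\phi|_j=\max_{|\alpha|\le j}\ \sup_x\ \la x\ra^j|\partial^\alpha\phi(x)|$$
(see \cite{I}). For integers $n\ge0$, by \cite[Proposition 3.3]{RT1},
\begin{equation}\label{equiv}
C_n^{-1}\|\phi\|_n^2\le\sum_{|\alpha|+|\beta|\le2n}\|x^\alpha\partial^\beta\phi\|_0^2
\le C_n\|\phi\|_n^2 .
\end{equation}
By the Banach--Steinhaus theorem, a weakly continuous map $[0,T]\to\cS'$ is bounded in
some $S_{-q}$. By compactness it is then continuous in $S_{-q-1}$. Since the coefficients
are slowly increasing, $L,A_k$ and their adjoints act continuously on $\cS$ and on $\cS'$.

Define $X_t\phi=\phi(X(t,\cdot))$.

\begin{Proposition}\label{act}
Almost surely each $X_t$ maps $\cS$ continuously into $\cS$, and its transpose
$Y_t:\cS'\to\cS'$ maps $\cS$ injectively into $\cS$. For $T>0$ and $p\ge0$ there are
$q\ge p$ and a random variable $\Gamma$ with all moments such that, for $t\le T$,
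\begin{equation}\label{opbound}
\|X_t\phi\|_p+\|Y_t\phi\|_p\le\Gamma\|\phi\|_q,\qquad
\|Y_t\psi\|_{-q}\le\Gamma\|\psi\|_{-p}
\end{equation}
for all $\phi\in\cS$ and $\psi\in S_{-p}$. The processes $X_t\phi$ and $Y_t\phi$ are
adapted and continuous in $\cS$. The process $(Y_t\psi)_{t\le T}$ is adapted and
continuous in $S_{-q}$.
\end{Proposition}

\pf Fix $j$ and use (\ref{path}) with $j+1$ in place of $j$. For $|\alpha|\le j$ the chain
rule gives
$$\la x\ra^j|\partial^\alpha X_t\phi(x)|
\le C\Gamma^j\la x\ra^{j+j\nu}\max_{|\beta|\le j}|(\partial^\beta\phi)(X(t,x))|
\le C\Gamma^{2j+j\nu}|\phi|_{\nu(j+j\nu)} .$$
This proves the bound for $X_t\phi$, after renaming $\Gamma$. The bound for $Y_t\psi$
follows by duality.

We have $\det J>0$ by continuity in $t$. A change of variables shows that $Y_t\phi$ is the
function given by
$$(Y_t\phi)(X(t,x))=\phi(x)\det J^{-1}(t,x).$$
In particular $Y_t$ is injective on $\cS$. Differentiating repeatedly, we see that
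$(\partial^\alpha Y_t\phi)(X(t,x))$ is a linear combination of the
$\partial^\beta\phi(x)$ with $|\beta|\le j$. The coefficients are polynomials in the
entries of $J^{-1}$ and in the derivatives of $X$ of order at most $j+1$. Now
$X(t,\cdot)$ is onto and $\la X(t,x)\ra\le2\Gamma\la x\ra^\nu$. Hence
$|Y_t\phi|_j\le C\Gamma^{j'}|\phi|_{j'}$ for some $j'$, which completes the proof of
(\ref{opbound}).

For $\phi,f\in\cS$, the process
$\la X_t\phi,f\ra=\la\phi,Y_tf\ra=\int\phi(X(t,x))f(x)\,dx$ is adapted and continuous. The
paths of $X_t\phi$ and $Y_t\phi$ on $[0,T]$ are bounded in every $S_p$, so by compactness
they are continuous in every $S_p$. The last assertion follows from (\ref{opbound}) and
the density of $\cS$ in $S_{-p}$. \qed

By a {\em solution} of (\ref{spde}) we mean an $\cS'$-valued process $Z$ with almost surely
weakly continuous paths such that, for each $\phi\in\cS$, the process $\la Z_t,\phi\ra$ is
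adapted and almost surely
\begin{equation}\label{weak}
\la Z_t,\phi\ra=\la\psi,\phi\ra+\int_0^t\la Z_s,L\phi\ra\,ds
+\sum_k\int_0^t\la Z_s,A_k\phi\ra\,dB_s^k,\qquad t\ge0 .
\end{equation}
Suppose that $Z$ is continuous in some $S_p$, and that $L^*,A_k^*$ are bounded from $S_p$
to $S_{p'}$ with $p'\le p$. Taking $\phi=h_\alpha$ shows that (\ref{spde}) then holds as an
identity in $S_{p'}$. This is the strong form used in \cite{RT2}.

\begin{Theorem}\label{exist}
Under (H1), $Y_t(\psi)$ is a solution of (\ref{spde}) for every $\psi\in\cS'$.
\end{Theorem}

\pf We argue as in \cite{RT2}, with (\ref{opbound}) in place of compact support. For
$\phi\in\cS$ and every $p$ we claim that, in $S_p$,
\begin{equation}\label{ito}
X_t\phi=\phi+\int_0^tX_sL\phi\,ds+\sum_k\int_0^tX_sA_k\phi\,dB_s^k .
\end{equation}
The integrals exist by Proposition \ref{act}. We may take $p$ so large that point
evaluations are continuous on $S_p$. Evaluated at $x$, (\ref{ito}) is It\^o's formula for
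$\phi(X(t,x))$, and both sides are continuous in $(t,x)$. This proves the claim. Pairing
(\ref{ito}) with $\psi\in S_{-p}$ gives (\ref{weak}). \qed

Let $X_{s,t}\phi=\phi(X(s;t,\cdot))$, with transpose $Y_{s,t}$. These operators are
independent of $\cF_s$ and have the same law as $X_{t-s}$ and $Y_{t-s}$. By (\ref{flow}),
$Y_{s,t}=Y_{u,t}Y_{s,u}$ almost surely. If $\xi$ is a bounded $\cF_s$-measurable variable in
$S_{-p}$, pairing the analogue of (\ref{ito}) with $\xi$ shows that $Y_{s,t}\xi$ satisfies
(\ref{weak}) from time $s$ onwards, with initial value $\xi$.

For uniqueness one would like to show that $\la Z_s,X_{s,t}\phi\ra$ does not depend on $s$,
as is done for rough equations in \cite{DFS}. Since $X_{s,t}\phi$ is not adapted, we work on
a partition of $[0,t]$.

\begin{Theorem}\label{unique}
Under (H1), every solution of (\ref{spde}) is indistinguishable from $Y_t(\psi)$.
\end{Theorem}

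\pf Let $Z$ be a solution, and put $\tau_n=\inf\{s\ge0:\|Z_s\|_{-n}>n\}$. The process
$\|Z_s\|_{-n}$ is adapted and lower semicontinuous, being the supremum of a sequence of
continuous adapted processes. So $\tau_n$ is a stopping time, and
$\|Z_{s\wedge\tau_n}\|_{-n}\le n$ on $\{\tau_n>0\}$. By the Banach--Steinhaus theorem,
$\tau_n\uparrow\infty$ almost surely.

Fix $n$, $t>0$ and $\phi\in\cS$, and write $\tau=\tau_n$. Let $t_i=ih$, where $h=t/N\le1$
and $N$ is an integer. For $u\in[t_i,t_{i+1}]$ put
$$R_i(u)=Z_{u\wedge\tau}-Y_{t_i,u\wedge\tau}Z_{t_i}\quad\mbox{on }\{\tau>t_i\},$$
and $R_i(u)=0$ otherwise. For $f\in\cS$ let
$e_i(f)=\sup_u\|\la R_i(u),f\ra\|_{L^2(\Omega)}$. By (\ref{opbound}),
$e_i(f)\le C\|f\|_q$ with $C,q$ independent of $i$ and $N$. Subtracting the equations for
the two terms of $R_i$ gives
$$\la R_i(u),f\ra=\int_{t_i}^u1_{\{s\le\tau\}}\la R_i(s),Lf\ra\,ds
+\sum_k\int_{t_i}^u1_{\{s\le\tau\}}\la R_i(s),A_kf\ra\,dB_s^k .$$
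Hence $e_i(f)\le h^{1/2}\big(e_i(Lf)+\sum_ke_i(A_kf)\big)$. Using this three times, and
the continuity of $L$ and $A_k$ on $\cS$, we get
\begin{equation}\label{local}
e_i(f)\le Ch^{3/2}\|f\|_{q'},
\end{equation}
with $C,q'$ independent of $i$ and $N$.

On $\{\tau>t\}$ the flow property gives the telescoping sum
$$\la Z_t-Y_t\psi,\phi\ra=\sum_{i=0}^{N-1}\la R_i(t_{i+1}),X_{t_{i+1},t}\phi\ra .$$
Here $R_i(t_{i+1})$ is $\cF_{t_{i+1}}$-measurable, and $X_{t_{i+1},t}\phi$ is independent of
$\cF_{t_{i+1}}$. Conditioning on $X_{t_{i+1},t}\phi$, and using (\ref{local}) and
(\ref{opbound}), we obtain
$$\E\la R_i(t_{i+1}),X_{t_{i+1},t}\phi\ra^2\le Ch^3\,\E\|X_{t_{i+1},t}\phi\|_{q'}^2\le C'h^3 .$$
So the $L^2$ norm of $1_{\{\tau>t\}}\la Z_t-Y_t\psi,\phi\ra$ is $O(Nh^{3/2})=O(N^{-1/2})$,
and it must vanish. Let $n\to\infty$. Then let $t$ and $\phi$ range over countable dense
sets and use continuity. \qed

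\section{The Monotonicity Inequality}

We assume (H2) in this section, except in Proposition \ref{converse} and the closing remark.
Say that a linear map $Q:\cS\to\cS$ has {\em order} $m\in\R$ if
$\|Qf\|_p\le C_p\|f\|_{p+m}$ for all real $p$. Orders add under composition, and $H^m$ has
order $m$. The operators $x_j$ and $\partial_j$ have order $\frac12$, by the three-term
recurrences for Hermite functions. For $i=0,1$, let $\cM_i$ be the set of smooth functions
$c$ with $|\partial^\alpha c|\le C_\alpha\la x\ra^{i+|\alpha|}$ for all $\alpha$. Condition
(H2) says that the first derivatives of $\sigma$ and $b$ lie in the algebra $\cM_0$. It
implies that $\sigma$ and $b$ have components in $\cM_1$.

\begin{Lemma}\label{mult}
Multiplication by $c\in\cM_i$ has order $i/2$.
\end{Lemma}

\pf Let $c\in\cM_0$. Leibniz's rule and (\ref{equiv}) show that multiplication by $c$ is
bounded on $S_n$ for integers $n\ge0$. It is bounded on $S_{-n}$ by duality. The spaces
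$S_p$ are weighted $\ell^2$ spaces, so interpolation gives all real $p$. If $c\in\cM_1$,
write $c=c_0+\sum_jx_jc_j$, where $c_0=c\la x\ra^{-2}$ and $c_j=x_jc\la x\ra^{-2}$ belong to
$\cM_0$. \qed

Thus $A_k^*$ has order $1$ and $L^*$ has order $2$, so (\ref{mon}) depends on
cancellation. To exhibit it, we define, for a continuous linear operator $Q$ on $\cS$,
$$\cD_k(Q)=[Q,A_k^*],\qquad\cG(Q)=[Q,L^*]-\sum_kA_k^*\cD_k(Q).$$
Formally, these are the diffusion and drift coefficients of $Y_t^{-1}QY_t$. The product
rules in (a) below are the structure equations of Evans and Hudson from quantum stochastic
calculus (see \cite{P}). For a vector field $u$ write $V_uf=-\dv(uf)$, so that
$A_k^*=V_{\sigma_k}$.

\begin{Lemma}\label{alg}
(a) $\cD_k(QR)=\cD_k(Q)R+Q\cD_k(R)$, and
$$\cG(QR)=\cG(Q)R+Q\cG(R)+\sum_k\cD_k(Q)\cD_k(R).$$
(b) With $u_j=\partial_jb-\sum_k(\partial\sigma_k)\,\partial_j\sigma_k$, we have
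$$\cD_k(x_j)=\sigma_k^j,\qquad\cG(x_j)=b^j,\qquad
\cD_k(\partial_j)=V_{\partial_j\sigma_k},\qquad\cG(\partial_j)=V_{u_j}.$$
(c) Put $v_k=-\dv\sigma_k$ and
$v_0=\frac12\sum_k\big((\dv\sigma_k)^2+{\rm tr}\,((\partial\sigma_k)^2)\big)-\dv b$. Then
\begin{align*}
QA_k^*+A_kQ&=\cD_k(Q)+v_kQ,\\
QL^*+LQ+\sum_kA_kQA_k^*&=\cG(Q)+\sum_kv_k\cD_k(Q)+v_0Q .
\end{align*}
\end{Lemma}

\pf (a) The first identity is Leibniz's rule for commutators. It gives
$$\cG(QR)-\cG(Q)R-Q\cG(R)=\sum_k(QA_k^*-A_k^*Q)\cD_k(R),$$
which is the second.

(b) The formulas for $\cD_k$ are immediate. For $\cG(x_j)$, subtract the two identities
$$[x_j,L^*]f=-\sum_i\partial_i(a^{ij}f)+b^jf,\qquad
\sum_kA_k^*(\sigma_k^jf)=-\sum_i\partial_i(a^{ij}f).$$
For $\cG(\partial_j)$, we have
\begin{align*}
[\partial_j,L^*]f&=\sum_{i,l,k}\partial_i\partial_l\big(\sigma_k^i(\partial_j\sigma_k^l)f\big)
+V_{\partial_jb}f,\\
\sum_kA_k^*V_{\partial_j\sigma_k}f&=\sum_{i,l,k}
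\partial_i\big(\sigma_k^i\,\partial_l((\partial_j\sigma_k^l)f)\big).
\end{align*}
The difference is
$\sum_{i,l,k}\partial_i\big((\partial_l\sigma_k^i)(\partial_j\sigma_k^l)f\big)
+V_{\partial_jb}f=V_{u_j}f$.

(c) The first identity holds because $A_k+A_k^*=v_k$. By the definitions,
$$QL^*=\cG(Q)+L^*Q+\sum_kA_k^*\cD_k(Q),\qquad A_kQA_k^*=A_k\cD_k(Q)+A_kA_k^*Q .$$
So the second identity reduces to $L+L^*+\sum_kA_kA_k^*=v_0$. Put
$\Lambda f=\sum_{i,l}\partial_i(a^{il}\partial_lf)$. Direct differentiation gives
$$L+L^*=\Lambda+\frac12\sum_{i,l}\partial_i\partial_la^{il}-\dv b,\qquad
\sum_kA_kA_k^*=-\Lambda-\sum_k\sigma_k\cdot\nabla\dv\sigma_k ,$$
and
$$\sum_{i,l}\partial_i\partial_la^{il}=\sum_k\big(2\sigma_k\cdot\nabla\dv\sigma_k
+(\dv\sigma_k)^2+{\rm tr}\,((\partial\sigma_k)^2)\big).$$
The terms $\sigma_k\cdot\nabla\dv\sigma_k$, which may be unbounded, cancel in the sum, and
$v_0$ remains. \qed

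Let $\cA_m$ be the space of operators $Q$ such that $Q$, $\cG(Q)$ and all the $\cD_k(Q)$ have
order $m$.

\begin{Proposition}\label{powers}
$H^m\in\cA_m$ for every real $m$.
\end{Proposition}

\pf By Lemma \ref{alg}(a), $\cA_m\cA_{m'}\subset\cA_{m+m'}$. By Lemmas \ref{alg}(b) and
\ref{mult}, $x_j$ and $\partial_j$ belong to $\cA_{1/2}$. Hence
$H=\sum_j(x_j^2-\partial_j^2)\in\cA_1$. Every real number can be written as $n-n's$ with
positive integers $n,n'$ and $0<s<1$. So it is enough to show that $H^{-s}\in\cA_{-s}$ for
$0<s<1$.

For $\lambda>0$ let $R_\lambda=(\lambda+H)^{-1}$. It satisfies
$\|R_\lambda f\|_{p+1}\le\|f\|_p$ and $\|R_\lambda f\|_p\le(\lambda+d)^{-1}\|f\|_p$. The maps
$\cD_k$ and $\cG$ vanish on scalars. Applying Lemma \ref{alg}(a) to
$(\lambda+H)R_\lambda=I$, we therefore get
$$\cD_k(R_\lambda)=-R_\lambda\cD_k(H)R_\lambda,\qquad
\cG(R_\lambda)=R_\lambda\Big(-\cG(H)+\sum_k\cD_k(H)R_\lambda\cD_k(H)\Big)R_\lambda .$$
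Both operators have the form $R_\lambda N_\lambda R_\lambda$, where $N_\lambda$ has order $1$
with constants independent of $\lambda$. In Balakrishnan's formula \cite{Ba},
$$H^{-s}f=\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^{-s}R_\lambda f\,d\lambda ,$$
the integral converges absolutely in every $S_p$, so it commutes with continuous operators
on $\cS$. Thus each of $\cD_k(H^{-s})$ and $\cG(H^{-s})$ is a constant multiple of an
operator $Q=\int_0^\infty\lambda^{-s}R_\lambda N_\lambda R_\lambda\,d\lambda$.

For $z>0$ we have $\int_0^\infty\lambda^{-s}(\lambda+z)^{-2}d\lambda=c_sz^{-1-s}$. Expanding in
Hermite functions, we find that for every real $\theta$
$$\int_0^\infty\lambda^{-s}\|R_\lambda f\|_\theta^2\,d\lambda=c_s\|f\|^2_{\theta-(1+s)/2}.$$
Given $p$, take $\theta=p+(1-s)/2$. For $f,g\in\cS$, the symmetry of $R_\lambda$ and the
Cauchy--Schwarz inequality give
$$|\la Qf,g\ra|\le C\int_0^\infty\lambda^{-s}\|R_\lambda f\|_\theta\,
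\|R_\lambda g\|_{1-\theta}\,d\lambda\le Cc_s\|f\|_{p-s}\|g\|_{-p}.$$
So $Q$ has order $-s$. \qed

\begin{Theorem}\label{monthm}
Assume (H2). For every real $p$ there is a constant $C_p$ such that, for all
$\phi\in S_{p+1}$,
\begin{equation}\label{two}
\Big|2\la\phi,L^*\phi\ra_p+\sum_k\|A_k^*\phi\|_p^2\Big|\le C_p\|\phi\|_p^2,\qquad
|\la\phi,A_k^*\phi\ra_p|\le C_p\|\phi\|_p^2 .
\end{equation}
Here $\la\phi,L^*\phi\ra_p$ means $\la H^{p+1}\phi,H^{p-1}L^*\phi\ra$.
\end{Theorem}

\pf All terms are continuous on $S_{p+1}$, so we may assume that $\phi\in\cS$. Put
$Q=H^{2p}$. Then
\begin{align*}
2\la\phi,L^*\phi\ra_p+\sum_k\|A_k^*\phi\|_p^2
&=\Big\la\phi,\Big(QL^*+LQ+\sum_kA_kQA_k^*\Big)\phi\Big\ra,\\
2\la\phi,A_k^*\phi\ra_p&=\la\phi,(QA_k^*+A_kQ)\phi\ra .
\end{align*}
The functions $v_0,\dots,v_r$ belong to $\cM_0$. By Lemma \ref{alg}(c), Lemma \ref{mult} and
Proposition \ref{powers}, the operators on the right have order $2p$. They therefore map
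$S_p$ boundedly into $S_{-p}$, and (\ref{two}) follows. \qed

In particular, the hypothesis of \cite[Theorem 4.4]{RT2} is always satisfied in the setting
of that paper. In one dimension the theorem has a converse.

\begin{Proposition}\label{converse}
Let $d=1$ and let $\sigma,b$ be slowly increasing. If (\ref{two}) holds on $\cS$ for every
integer $p$, then (H2) holds.
\end{Proposition}

\pf We first prove the following claim. If $u$ is slowly increasing and
$|\la\phi,V_u\phi\ra_p|\le C_p\|\phi\|_p^2$ for all integers $p$, then $v=u'$ lies in $\cM_0$.

With $f=H^{2p}\phi$ we have $\la\phi,u\phi'\ra_p=\la f,V_uf\ra_{-p}$ and
$\|f\|_{-p}=\|\phi\|_p$. Since $V_u\phi+u\phi'=-v\phi$, it follows that
$|\la\phi,v\phi\ra_p|\le C\|\phi\|_p^2$. The case $p=0$ shows that $v$ is bounded. Hence
$t\mapsto e^{tv}\phi$ is continuously differentiable in $\cS$, and Gronwall's lemma gives
$\|e^v\phi\|_p\le C\|\phi\|_p$.

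Fix $\eta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Given $x$, put $R=\la x\ra$ and
$\phi(y)=\eta(R(y-x))$. For $p\ge1$, (\ref{equiv}) gives $\|\phi\|_p\le CR^{2p-1/2}$, and so
$\|(e^v\phi)^{(2p)}\|_0\le CR^{2p-1/2}$. Thus $g(z)=e^{v(x+z/R)}\eta(z)$ satisfies
$\|g^{(2p)}\|_0\le C$, uniformly in $x$. Since $g$ is supported in $(-1,1)$, we get
$|g^{(j)}(0)|\le C$ for $j<2p$. As $p$ is arbitrary, this says that $e^v\in\cM_0$. Since $e^v$
is bounded away from zero, the chain rule gives $v\in\cM_0$, proving the claim.

The claim and the second inequality in (\ref{two}) give $\sigma_k'\in\cM_0$. So Theorem
\ref{monthm} applies to the coefficients $(\sigma,0)$. Subtracting the expression in the first
inequality for $(\sigma,0)$ from that for $(\sigma,b)$, we get
$|\la\phi,V_b\phi\ra_p|\le C\|\phi\|_p^2$. By the claim, $b'\in\cM_0$. \qed

{\bf Remark:} For $d=r=1$ and $p=0$, the left side of (\ref{mon}) is
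$\int(\sigma'^2-b')\phi^2$. So (\ref{mon}) fails at $p=0$ for $\sigma=0$ and $b=-x\ell(x)$,
although (H1) holds. For the pair $(L,A)$ the corresponding expression is
$\int(\sigma'^2+\sigma\sigma''-b')\phi^2$. Taking $\sigma=x+\sin x$ and $b=0$ shows that
Theorem \ref{monthm} is false with $(L,A)$ in place of $(L^*,A^*)$.

\section{Probabilistic Representations}

By a {\em solution} of (\ref{fwd}) on $[0,T]$ we mean a weakly continuous map
$u:[0,T]\to\cS'$ such that
\begin{equation}\label{weakfwd}
\la u_t,\phi\ra=\la\psi,\phi\ra+\int_0^t\la u_s,L\phi\ra\,ds,\qquad\phi\in\cS,\ t\le T .
\end{equation}
As noted in Section 3, such a map is continuous in some $S_{-q}$. For slowly increasing
coefficients the equation then holds as a Bochner integral identity in some $S_{-q'}$. So this
notion agrees with that of \cite{RT2}.

\begin{Theorem}\label{main}
Assume (H1), and let $\psi\in\cS'$ and $T>0$. Then (\ref{fwd}) has exactly one solution on
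$[0,T]$, and it is given by
$$\psi_t=\E Y_t(\psi).$$
For each $p\ge0$ there are $q$ and $C$, depending on $T$, such that for $\psi\in S_{-p}$ the
expectation is a Bochner integral in $S_{-q}$ and
$\sup_{t\le T}\|\psi_t\|_{-q}\le C\|\psi\|_{-p}$. If $\psi\in\cS$, then $\psi_t\in\cS$.
\end{Theorem}

\pf The last two assertions follow from Proposition \ref{act}. By the same proposition and
dominated convergence, $P_t\phi=\E X_t\phi$ defines a continuous operator on $\cS$, and
$t\mapsto P_t\phi$ is continuous in $\cS$. Clearly $\la\psi_t,\phi\ra=\la\psi,P_t\phi\ra$. By
(\ref{opbound}), the stochastic integrals in (\ref{ito}) are square integrable martingales.
Hence
\begin{equation}\label{semi}
P_t\phi=\phi+\int_0^tP_sL\phi\,ds
\end{equation}
in every $S_p$. Pairing with $\psi$ shows that $\psi_t$ is a solution.

For uniqueness we use the classical duality argument, which applies because $P_t\phi\in\cS$.
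By (\ref{flow}) and independence, $P_{t+h}\phi=P_hP_t\phi$. Differentiate this at $h=0$, using
(\ref{semi}) for $\phi$ and for $P_t\phi$. We obtain
$$\frac{d}{dt}P_t\phi=P_tL\phi=LP_t\phi\quad\mbox{in }\cS .$$
Let $u$ be any solution, and put $g(s)=\la u_s,P_{t-s}\phi\ra$ for $0\le s\le t$. Then
$$g(s+h)-g(s)=\la u_{s+h}-u_s,P_{t-s}\phi\ra+\la u_{s+h},P_{t-s-h}\phi-P_{t-s}\phi\ra .$$
Divide by $h$ and let $h\to0$. The first term tends to $\la u_s,LP_{t-s}\phi\ra$ by
(\ref{weakfwd}). The second tends to $-\la u_s,LP_{t-s}\phi\ra$, since $u$ is continuous in some
$S_{-q}$. So $g$ is constant, and $\la u_t,\phi\ra=\la\psi,P_t\phi\ra=\la\psi_t,\phi\ra$. \qed

Under (H2) the monotonicity inequality shows that the index is preserved.

\begin{Theorem}\label{noloss}
Assume (H2), and let $p\in\R$ and $\psi\in S_p$. Then $Y_t(\psi)$ has almost surely continuous
paths in $S_p$. For all $t,T\ge0$ and $m\ge2$,
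$$e^{-C_pt}\|\psi\|_p^2\le\E\|Y_t\psi\|_p^2\le e^{C_pt}\|\psi\|_p^2,\qquad
\E\sup_{t\le T}\|Y_t\psi\|_p^m\le C_{p,m,T}\|\psi\|_p^m .$$
The maps $\psi\mapsto\psi_t=\E Y_t(\psi)$ form a strongly continuous semigroup on $S_p$, of norm
at most $e^{C_pt/2}$. Equations (\ref{spde}) and (\ref{fwd}) hold in $S_{p-2}$.
\end{Theorem}

\pf First let $0\ne\psi\in\cS$. By Proposition \ref{act}, $Y_t\psi$ is continuous in $\cS$ and
never vanishes, and (\ref{spde}) holds in $S_p$. Apply It\^o's formula to
$\xi_t=\|Y_t\psi\|_p^2>0$. By Theorem \ref{monthm},
$$d\xi=\xi\Big(\beta\,dt+\sum_k\gamma_k\,dB^k\Big),\qquad|\beta|\le C_p,\quad|\gamma_k|\le2C_p .$$
Thus $\xi_t=\xi_0\exp\big(\int_0^t\beta\,ds\big)\exp\big(M_t-\frac12[M]_t\big)$, where
$M=\sum_k\int\gamma_k\,dB^k$ and $[M]_t\le4rC_p^2t$. The last factor has mean one, which gives
the two-sided estimate. Lemma \ref{exp} gives the maximal estimate.

Now let $\psi\in S_p$, and choose $\psi^{(n)}\in\cS$ converging to $\psi$ in $S_p$. By linearity,
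the processes $Y\psi^{(n)}$ form a Cauchy sequence in $L^m(\Omega;C([0,T];S_p))$. By
(\ref{opbound}), they converge almost surely to $Y\psi$ in $C([0,T];S_{-q})$ for some $q$. So
$Y\psi$ is continuous in $S_p$ and satisfies the same estimates.

Jensen's inequality gives the norm bound, and dominated convergence gives strong continuity. The
semigroup law is the transpose of that of $P_t$. Finally, $L^*$ and $A_k^*$ map $S_p$ boundedly
into $S_{p-2}$. \qed

For example, $\delta_x\in S_{-p}$ exactly when $p>d/4$, by \cite[Theorem 4.1]{RT2}. Under (H2)
the transition probability $\E\delta_{X(t,x)}$ is therefore an $S_{-p}$-valued solution
throughout this range. It is also the only tempered solution starting from $\delta_x$.

We finish by showing that (H1) cannot be relaxed. Slow increase is needed merely for $L$ and
$A_k$ to preserve $\cS$. Indeed $[A_k,x_j]=\sigma_k^j$ and
$[L,x_j]=b^j+\sum_k\sigma_k^jA_k$, and the multipliers of $\cS$ are exactly the slowly
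increasing functions. The next theorem concerns the two growth rates. It does not assert that
(H1) is necessary for each individual operator. Part (b) transplants the classical blow-up of
solutions of the heat equation with initial value $e^{\theta y^2}$.

\begin{Theorem}\label{sharp}
Let $d=r=1$.

(a) Let $\rho:[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There is a slowly
increasing $b$ with $|b'|\le C\ell\,\rho(\ell)$ such that, for $\sigma=0$ and $\psi=1$, problem
(\ref{fwd}) has no solution on any interval $[0,T]$ with $T>0$.

(b) Let $c>0$. There are slowly increasing $\sigma,b$, with $b'=O(\ell)$ and
$\sigma'^2\sim2c^2\ell$ at infinity, that have the following property. For every $T>0$ there is a
smooth function $\psi$ of polynomial growth for which (\ref{fwd}) has no solution on $[0,T]$.
\end{Theorem}

\pf (a) Put $\rho_1(s)=\min(\rho(s),1+\log s)$ for $s\ge1$, and $\rho_1(s)=1$ for $s<1$. Let
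$\rho_2$ be the convolution of $\rho_1$ with a smooth probability density supported in $[0,1]$.
Then $\rho_2$ is smooth, non-decreasing and unbounded, with $1\le\rho_2\le\rho_1$ and
$|\rho_2^{(j)}|\le C_j\rho_1$. The function
$$b(x)=-x\,\ell(x)\,\rho_2(\ell(x))$$
is slowly increasing and satisfies the stated bound. Along its trajectories
$|\dot\ell|\le\ell(1+\log\ell)$, so its flow $X(t,x)$ is defined for all real $t$.

Suppose that $u$ is a solution on $[0,T]$, and let $\phi\in C_c^\infty$. The functions
$\phi(X(T-s,\cdot))$, $0\le s\le T$, are supported in a fixed compact set. The duality argument of
Theorem \ref{main} therefore applies, and gives $\la u_T,\phi\ra=\int\phi(X(T,x))\,dx$. Take
$\phi=\zeta(\cdot/R)$, with $R\ge1$ and $\zeta$ as in the proof of Theorem \ref{flowthm}. Then
$$\la u_T,\zeta(\cdot/R)\ra\ge X(-T,R).$$
The function $z(s)=X(-s,R)$ is increasing, and
$$\frac{d}{ds}\ell(z)=\frac{z^2}{1+z^2}\,\ell(z)\rho_2(\ell(z))\ge\frac12\,\rho_2(\ell(R))\,\ell(z).$$
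Hence $\ell(X(-T,R))\ge\ell(R)\exp\big(T\rho_2(\ell(R))/2\big)$, and $X(-T,R)$ grows faster than
every power of $R$. But each seminorm $|\zeta(\cdot/R)|_j$ grows only polynomially in $R$. This
contradicts $u_T\in\cS'$.

(b) The function $\log(1+x^2)/x^2$ extends to a smooth positive function on $\R$. Put
$$y(x)=x\Big(\frac{\log(1+x^2)}{x^2}\Big)^{1/2},\qquad
\sigma(x)=c\,(1+x^2)\Big(\frac{\log(1+x^2)}{x^2}\Big)^{1/2},\qquad b=\frac12\sigma\sigma' .$$
These coefficients are slowly increasing. At infinity $\sigma'^2\sim2c^2\log|x|$ and
$\sigma\sigma''=O(1)$, so they have the stated growth. The map $y$ is a diffeomorphism of $\R$,
with $y^2=\log(1+x^2)$ and $y'=c/\sigma$. Therefore
$L=\frac12(\sigma\partial_x)^2=\frac12c^2\partial_y^2$. After rescaling time we may assume that
$c=1$.

Let $\theta=1/(2T)$ and $\psi=(1+x^2)^\theta y'(x)$, so that $\psi\,dx=e^{\theta y^2}dy$. Suppose
that $u$ is a solution on $[0,T]$. It is continuous in some $S_{-q}$. Choose an integer
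$n\ge\max(q,0)$ such that $L:S_n\to S_q$ is bounded. Then (\ref{weakfwd}) extends to
$\phi\in S_n$. Let
$$w_\lambda=(1+x^2)^{-\lambda}=e^{-\lambda y^2}.$$
By (\ref{equiv}) there is $\lambda_0>\theta$ such that $\lambda\mapsto w_\lambda$ is real analytic
from $(\lambda_0,\infty)$ into $S_n$. Moreover
$$Lw_\lambda=(-\lambda+2\lambda^2y^2)w_\lambda=-\lambda w_\lambda-2\lambda^2\partial_\lambda w_\lambda .$$
Put $z_0=1/\lambda_0$, and let $g(t,z)=z^{-1/2}\la u_t,w_{1/z}\ra$ for $0<z<z_0$. This real-valued
function is $C^1$ in $(t,z)$ and analytic in $z$. It satisfies
$$\partial_tg=2\,\partial_zg,\qquad g(0,z)^2=\frac{\pi}{1-\theta z}.$$
We claim that for all $t\le T$
\begin{equation}\label{blow}
(1-\theta z-2\theta t)\,g(t,z)^2=\pi,\qquad0<z<z_0 .
\end{equation}
This is true for $t=0$. Suppose it is true for some $t$, and let $0<h\le z_0/4$ with $t+h\le T$.
For $0<z<z_0/2$ we have $g(t+h,z)=g(t,z+2h)$. So (\ref{blow}) holds at time $t+h$ for these $z$,
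and by analyticity for all $z\in(0,z_0)$. The claim follows in finitely many steps. At $t=T$ it
reads $-\theta z\,g(T,z)^2=\pi$, which is impossible. \qed

\end{document}
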